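# The feedback capacity of the symmetric K-user Gaussian interference channel within a universal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the symmetric capacity of the fully connected symmetric Gaussian interference channel with output feedback to within 6 nats, for every number of users $K$, every real cross gain $a$ and every power $P$. The best previous gap for general $K$ grows linearly in $K$ and excludes cross gains near 1. We also prove that the capacity per user tends to exactly $\frac12\ln(1+(1-a)^2P)$ as $K\to\infty$.

## 1. Introduction

There are $K\ge2$ transmitter–receiver pairs. At time $i$, receiver $m$ observes
$$Y_{m,i}=X_{m,i}+a\sum_{j\ne m}X_{j,i}+Z_{m,i},$$
where the $Z_{m,i}$ are independent standard Gaussians. The input $X_{m,i}$ is a function of the message $W_m$ and of $Y_{m,1},\dots,Y_{m,i-1}$. Messages are independent and uniform, and each transmitter has expected average power at most $P>0$.

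Let $C=C(K,a,P)$ be the supremum of the rates achievable by all users simultaneously. By time sharing, the sum capacity is $KC$. Rates are in nats unless stated otherwise. We exclude the trivial case $a=0$.

### Previous results

Kramer [4] introduced linear feedback codes for this channel. Truong and Yamamoto [1] generalized them, for those $K$ that admit a Hadamard matrix. Their optimality result concerns generalized degrees of freedom: for fixed $K$ and $a^2P=P^\alpha$, the ratio $C/(\frac12\ln P)$ tends to $1-\alpha/2$ if $0<\alpha<1$, and to $\alpha/2$ if $\alpha>1$.

For $K=2$, Suh and Tse [3] determined the symmetric capacity within one bit per complex channel use.

For general $K$, the best approximation we know is that of Mohajer, Tandon and Poor [2, Theorem 3], who first found these degrees of freedom. For $a>0$ and $a^2\notin(\frac12,2)$ they prove, in bits,
$$\tilde C-\tfrac14\log_2\big(16K^2(K+1)\big)\le C\le \tilde C+\tfrac{K-1}4+\tfrac12\log_2K,$$
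where $\tilde C=\frac14\log_2(1+P+a^2P)+\frac14\log_2\big(1+\frac{P}{1+a^2P}\big)$. The excluded interval can be narrowed if the gap is allowed to depend on it. Later results for rate-limited feedback [5] also have gaps that depend on $K$.

### New results

Put $d=1-a$ and
$$c=\tfrac12\ln(1+d^2P),\qquad b=\ln K+\tfrac12\ln(1+Ka^2P),\qquad \ell=\tfrac12\ln\min\Big\{K-1,\frac{K^2a^2}{d^2}\Big\},$$
where the last fraction is $+\infty$ if $d=0$. Define
$$\Phi=\begin{cases}
\min\Big\{c,\ \dfrac c2+\dfrac14\ln\dfrac{d^2}{Ka^2}\Big\}, & K|a|\le |d| &\text{(I)},\\[2mm]
\dfrac{bc}{2c+\ell}, & K|a|>|d|,\ \ b<2c+\ell &\text{(II)},\\[2mm]
c+\dfrac{b-2c-\ell}{K}, & K|a|>|d|,\ \ b\ge 2c+\ell &\text{(III)}.
\end{cases}$$

**Theorem 1.** For all $K\ge2$, $a\ne0$ and $P>0$,
$$\Phi-4\le C\le\Phi+2 .$$

**Theorem 2.** For all $a\neq0$ and $P>0$,
$$\lim_{K\to\infty}C(K,a,P)=\tfrac12\ln\big(1+(1-a)^2P\big).$$

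Substitution in Theorem 1 recovers the degrees of freedom in [1, 2] for every $K$. It also gives two statements that the earlier bounds do not.

* **The transition at $a=1$.** If $K$ is fixed and $(1-a)^2=P^{-\delta}$ with $\delta>0$, then
$$\lim_{P\to\infty}\frac{C}{\frac12\ln P}=\min\Big\{\frac12,\ \frac{1+(K-2)\max(1-\delta,0)}{K}\Big\}.$$
* **The gain from many users.** If $a\ne1$ and $Ka^2\ge d^2$, then for all sufficiently large $P$,
$$C=\tfrac14\ln(a^2P)+\tfrac58\ln K+O(1),$$
with an absolute implied constant. In particular, the approximation $\tilde C$ of [2] is not within a constant of capacity uniformly in $K$.

Our gap is less than 8.7 bits, which is below that of [2] for $K\ge14$. We have not optimized constants, and for small $K$ the gaps in [2, 3] are smaller where they apply.

### Notation

A symbol without a time index denotes a vector over time. Put
$$S=\sum_mX_m,\qquad V_m=Y_m-dX_m=aS+Z_m .$$
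Transmitter $m$ learns $V_m$ causally. The channel matrix is symmetric, with eigenvalues $d$ and $g=d+Ka$. We write
$$G=\max\{d^2,g^2\},\qquad \varepsilon=\frac d{Ka},\qquad r=K-1 .$$
Regime (I) is the case $|\varepsilon|\ge1$.

## 2. The upper bound

We account for the dependence that feedback creates among the users, in the spirit of dependence balance [6, 7]. We then bound this dependence from below by an estimation argument related to the Verdú–Guo proof of the entropy power inequality [9].

### 2.1 Reduction to one common feedback signal

Fix a code of length $n$. Symmetrize it by assigning its encoder–decoder pairs to the users through a public uniform permutation $\Pi$. By Fano's inequality, it suffices to bound
$$R=\tfrac1nI(W_m;Y_m\mid\Pi),$$
which does not depend on $m$.

Let $N_m,N'_m,B_m$, for $1\le m\le K$, be independent standard Gaussian vectors in $\mathbb R^n$. We may realize the channel noises as
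$$Z_m=N_m+\frac1K\sum_j(N'_j-N_j),$$
because these vectors are independent and standard. Define
$$\Xi_m=KaX_m+N'_m-N_m,\qquad V_0=\frac1K\sum_m\Xi_m .$$
Then $V_m=V_0+N_m$. Hence $X_{m,i}$ is a function of $\Pi$, $W_m$ and the strict pasts of $N_m$ and $V_0$.

Let $\mathcal E=(\Pi,W_1,N_1,N_1')$ and $\mathcal F=(\mathcal E,V_0)$. Then
$$\Xi_2+\dots+\Xi_K\ \text{ is a function of }\mathcal F. \tag{1}$$
Put $U_m(\gamma)=\Xi_m+\gamma^{-1/2}B_m$, and define
$$F(\gamma)=\tfrac1nI(\Xi_2;U_2(\gamma)\mid\mathcal F),\qquad F(0)=0,\qquad \iota=\tfrac1nI(W_2,N_2;\mathcal F),$$
$$\mathcal T=\frac1n\Big[\sum_{m\ge2}h(U_m(1)\mid\mathcal F)-h(U_2(1),\dots,U_K(1)\mid\mathcal F)\Big]\ge0 .$$
By symmetry, any user $m\ge2$ gives the same $F$ and $\iota$.

**Lemma 1.** With $\gamma_0=\min\{1,\varepsilon^2\}$,
$$R+r\iota+\mathcal T\le\tfrac12\ln\big(4K(1+GP)\big), \tag{2}$$
$$R\le\iota+c, \tag{3}$$
$$R\le\iota+F(\gamma_0)+\tfrac12\ln\big(6\max\{1,\varepsilon^2\}\big). \tag{4}$$

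*Proof.* By symmetry, $\mathbb E|Y_1|^2=\frac1K\sum_m\mathbb E|Y_m|^2\le n(1+GP)$. Given $\mathcal E$, the output $Y_{1,i}$ equals $V_{0,i}$ plus a function of the past of $V_0$. Hence $h(Y_1\mid\Pi,W_1)\ge h(Y_1\mid\mathcal E)=h(V_0\mid\mathcal E)$, and
$$nR+h(V_0\mid\mathcal E)\le\tfrac n2\ln\big(2\pi e(1+GP)\big). \tag{5}$$

For $m\ge2$, let $\Omega_m=(W_m,N_m,N'_m+B_m)$, and write $\Omega=(\Omega_2,\dots,\Omega_K)$. The $\Omega_m$ are independent of each other and of $\mathcal E$. Given $\mathcal E$, $\Omega$ and the past of $V_0$, the only randomness left in $V_{0,i}$ is $\frac1{2K}\sum_{m\ge2}(N'_{m,i}-B_{m,i})$. This is an independent Gaussian of variance $r/(2K^2)\ge1/(4K)$. Therefore
$$I(\Omega;\mathcal F)=I(\Omega;V_0\mid\mathcal E)\le h(V_0\mid\mathcal E)-\tfrac n2\ln\frac{2\pi e}{4K}. \tag{6}$$

Independence of the $\Omega_m$ also gives
$$I(\Omega;\mathcal F)=\sum_{m\ge2}I(\Omega_m;\mathcal F)+\mathbb E\,D\Big(P_{\Omega|\mathcal F}\,\Big\|\,\prod_{m\ge2}P_{\Omega_m|\mathcal F}\Big).$$
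The sum is at least $nr\iota$. Since $U_m(1)$ is a function of $(\Omega_m,\mathcal F)$, data processing shows that the last term is at least $n\mathcal T$. With (5) and (6), this proves (2).

Given $(\mathcal F,W_2)$, the output $Y_{2,i}$ equals $N_{2,i}$ plus a function of the past of $N_2$. So
$$h(Y_2\mid\mathcal F,W_2)=h(N_2)-I(N_2;\mathcal F\mid W_2).$$
It follows that
$$nR\le I(W_2;Y_2,\mathcal F)=n\iota+h(Y_2\mid\mathcal F)-\tfrac n2\ln(2\pi e). \tag{7}$$
Now $Y_2-V_0=dX_2+N_2$, and $N_{2,i}$ is independent of $X_{2,i}$. The Gaussian entropy bound in (7) gives (3).

If $d=0$, then (4) follows from (3). Otherwise, data processing gives
$$h(Y_2\mid\mathcal F)\le nF(\gamma_0)+h\big(Y_2-V_0-\varepsilon U_2(\gamma_0)\big).$$
The last vector equals $(1+\varepsilon)N_2-\varepsilon N_2'-\varepsilon\gamma_0^{-1/2}B_2$. Its variance per coordinate is at most $6\max\{1,\varepsilon^2\}$, so (7) gives (4). ∎

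### 2.2 A known sum forces dependence

We use the I-MMSE identity [8]: for a square-integrable vector $\Xi$, side information $\mathcal G$ and independent standard Gaussian $B$,
$$\frac{d}{d\gamma}I(\Xi;\Xi+\gamma^{-1/2}B\mid\mathcal G)=\tfrac12\,\mathrm{mmse}(\Xi\mid\Xi+\gamma^{-1/2}B,\mathcal G).$$
In particular $0\le F'(\gamma)\le1/(2\gamma)$. The power constraint also gives
$$F(\gamma)\le\tfrac12\ln\big(1+\gamma(K^2a^2P+2)\big). \tag{8}$$

**Lemma 2.** We always have
$$\mathcal T\ge F(1)-\tfrac12. \tag{9}$$
If $K\ge3$ and $0<|\varepsilon|<1$, then with $\phi=F(\gamma_0)$,
$$\mathcal T\ge\phi+\frac\ell c\Big(\phi-\tfrac12\ln6\Big)-\tfrac12-\tfrac32\ln2. \tag{10}$$

*Proof.* If $K=2$, then $F=0$ by (1), and (9) is trivial. Let $r\ge2$, and define
$$\mathcal T(\gamma_2,\dots,\gamma_K)=\sum_{m\ge2}F(\gamma_m)-\tfrac1nI\big((\Xi_m)_{m\ge2};(U_m(\gamma_m))_{m\ge2}\mid\mathcal F\big).$$
This function vanishes at $(0,\dots,0)$ and equals $\mathcal T$ at $(1,\dots,1)$.

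By (1), the vectors $U_j(\gamma_j)$ with $j\notin\{1,m\}$ provide a second observation of $\Xi_m$ in independent Gaussian noise. Its precision (inverse variance) is $\delta=(\sum_{j\notin\{1,m\}}\gamma_j^{-1})^{-1}$. Precisions of independent Gaussian observations add, so I-MMSE gives
$$\frac{\partial\mathcal T}{\partial\gamma_m}\ge F'(\gamma_m)-F'(\gamma_m+\delta). \tag{11}$$

Fix $\gamma\in(0,1]$. First raise all precisions together from $0$ to $\gamma$. Integrating (11),
$$\mathcal T(\gamma,\dots,\gamma)\ge rF(\gamma)-(r-1)F\Big(\frac{r\gamma}{r-1}\Big)\ge F(\gamma)-\tfrac12 .$$
Taking $\gamma=1$ proves (9).

Next raise the precisions from $\gamma$ to $1$, one at a time. When $j$ of the other precisions still equal $\gamma$, we have
$$\delta=\delta_j:=(j/\gamma+r-1-j)^{-1}\le 1/(r-1).$$
By (11), the increase during this step is at least
$$[F(\gamma+\delta_j)-F(\gamma)]-[F(1+\delta_j)-F(1)].$$
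Over $j=0,\dots,r-1$, the second brackets total at most $\frac r2\ln\frac r{r-1}\le\ln2$. Hence
$$\mathcal T+\tfrac12+\ln2\ \ge\ F(\gamma+\delta_0)+\sum_{j=1}^{r-1}\big[F(\gamma+\delta_j)-F(\gamma)\big]. \tag{12}$$

It remains to choose $\gamma$. Now $\gamma_0=\varepsilon^2$. We may assume $\phi>\frac12\ln6$, since otherwise (10) follows from (9). By (8),
$$\phi\le c+\tfrac12\ln3,\qquad F(\gamma_0e^{-2c})\le\tfrac12\ln3 .$$
Thus $\tau=(\phi-\frac12\ln6)/c$ lies in $(0,1]$. Define
$$\psi(t)=\phi+\frac\tau2\ln\min\Big\{1,\frac t{2\gamma_0}\Big\}.$$
Then $\psi(\gamma_0e^{-2c})\ge\frac12\ln3\ge F(\gamma_0e^{-2c})$, while $\psi\le\phi\le F$ on $[\gamma_0,\infty)$. Let $\gamma$ be the largest point of $(0,\gamma_0]$ at which $F\le\psi$. By continuity, $F(\gamma)=\psi(\gamma)$ and $F\ge\psi$ on $[\gamma,\infty)$.

Put $x=(r-1)\gamma$. For $j\ge1$ we have $1/(j+x)\le\delta_j/\gamma\le1$, so $\gamma+\delta_j\le2\gamma_0$. The sum in (12) is therefore at least
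$$\frac\tau2\sum_{j=1}^{r-1}\ln\Big(1+\frac1{j+x}\Big)\ge\frac\tau2\ln\frac r{1+x}.$$
Also $F(\gamma+\delta_0)\ge\psi((1+x)/r)$. Since $x\le r\gamma_0$, the right side of (12) is at least
$$\phi+\frac\tau2\ln\min\Big\{\frac r{1+x},\frac1{2\gamma_0}\Big\}\ge\phi+\tau\ell-\tfrac12\ln2 .$$
This proves (10). ∎

### 2.3 Proof that $C\le\Phi+2$

Let $\kappa=\ln4+\frac12+\frac12\ln6<2.79$.

*Regime (I).* Here $G\le4d^2$, so the right side of (2) is at most $c+\frac12\ln(16K)$. With (3), this gives $R\le c+\ln(16K)/(2K)<c+1$. With (4) and (9), it gives $2R\le c+\frac12\ln(K\varepsilon^2)+\kappa$. Since $K\varepsilon^2=d^2/(Ka^2)$, we obtain $R\le\Phi+2$.

In the other two regimes $G\le4K^2a^2$, so the right side of (2) is at most $b+\ln4$. By (4) and (9),
$$2R+(K-2)\iota\le b+\kappa. \tag{13}$$

*Regime (III).* By (3) and (13), $KR\le b+(K-2)c+\kappa$. Thus $R\le\Phi+(\ell+\kappa)/K\le\Phi+2$.

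*Regime (II).* If $K=2$, then $\ell=0$ and (13) suffices. Let $K\ge3$. Since $e^{4\ell}\le K^2$ and $e^{4\ell}d^2\le K^3a^2$, we have $b\ge c+2\ell$. Together with $b<2c+\ell$, this shows that $c>\ell\ge0$. In particular $\varepsilon\ne0$.

Put $t=\ell/c$, so that $1+t<r$. By (10) and (4),
$$r\iota+\mathcal T\ge(1+t)\big(R-\tfrac12\ln6\big)-\tfrac t2\ln6-\tfrac12-\tfrac32\ln2 .$$
Then (2) gives $(2+t)R\le b+3.83+1.8t\le b+2(2+t)$. Since $\Phi=b/(2+t)$, the upper bound follows. ∎

## 3. A two-layer code

An inner strategy makes the interference cheap to describe. An outer code lets the transmitters agree on a description and send it jointly. We use the Slepian–Wolf and multiple-access coding theorems, and the fact that Gaussian noise is the worst additive noise for Gaussian inputs [10].

Put $Q=P/16$ and $\eta=\frac12\ln(2\pi e/12)<0.177$.

Suppose a real random variable $J$ takes values in a set whose points are at least 1 apart, and can be estimated from $\mathcal G$ with mean square error at most $s$. Then
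$$H(J\mid\mathcal G)\le\eta+\tfrac12\ln(1+12s). \tag{14}$$
This standard bound follows by adding an independent uniform variable on $(-\frac12,\frac12)$ and applying the Gaussian entropy bound.

### 3.1 The outer code

An *inner strategy* of length $n$ consists of causal feedback encoders driven by independent private seeds $\Theta_m$ and independent public randomness $D$, such that
$$\mathbb E|X_m|^2<2nQ\ \text{ for all }m,\qquad \mathbb E|S|^2\le nKQ. \tag{15}$$

We quantize $V_1$ with a dither, as in [11]. Let $U_1,\dots,U_n$ be fresh independent uniform variables on $[0,\sqrt{12})$, and let $T_i$ be the point of $U_i+\sqrt{12}\,\mathbb Z$ nearest to $V_{1,i}$. The errors $T_i-V_{1,i}$ are i.i.d., centered, of variance 1, and independent of all variables of the strategy. Consequently
$$V_m-T=(Z_m-Z_1)+(V_1-T)$$
is white, with variance at most 3 per coordinate.

Let $\mathcal G$ be any collection of variables of the strategy, and let $\hat V$ be a function of $\mathcal G$. Since $U$ is a function of $T$, we have $H(T\mid U,\mathcal G)=h(T\mid\mathcal G)-n\ln\sqrt{12}$. Hence
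$$\tfrac1nH(T\mid U,\mathcal G)\le\eta+\tfrac12\ln\big(1+\tfrac1n\mathbb E|V_1-\hat V|^2\big). \tag{16}$$

Write $\mathcal D=(D,U)$. Define the *rate* and *cost* of the strategy by
$$\rho=\min_m\tfrac1nI(\Theta_m;Y_m,T\mid\mathcal D),\qquad \chi=\tfrac1nH(T\mid\mathcal D).$$

**Lemma 3.** If $Ka^2Q\ge1$, then every inner strategy gives
$$C\ge\min\{\rho,\ \tfrac12\ln(2GQ)-\chi\}.$$

*Proof.* We use block-Markov coding and backward decoding, as in [3, 10]. Choose $0<R<\rho$ and $R_0>\chi$ with $R+R_0<\frac12\ln(2GQ)$. If this is impossible, there is nothing to prove. All codebooks are random and are drawn independently for each block.

In each block, run $N$ independent copies of the strategy, with $N$ large and even. Interleave them so that step $i$ of all copies occupies $N$ consecutive channel uses. The $N$ seeds of user $m$ form an i.i.d. codeword carrying $NnR$ nats. Let $\mathbf T_j$ collect the quantized vectors of block $j$. We superimpose two further signals.

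*Agreement signal.* In block $j+1$, transmitter 1 sends a Slepian–Wolf bin index of $\mathbf T_j$, at rate $0.75$ per channel use, to the other transmitters. This rate suffices because, by (16),
$$\tfrac1nH(T\mid V_m,\mathcal D)\le\eta+\tfrac12\ln3<0.73 .$$
The index is split into $n$ equal pieces. Piece $i$ is sent during step $i$, using a Gaussian codebook of variance $4(\mathbb ES_i^2+a^{-2})$. Through their feedback, the other transmitters see this codeword with gain $a$, in the noise $aS_i+Z_{m,i}$. That noise is i.i.d. across copies, and the signal-to-noise ratio is at least 4. Since $0.75<\frac12\ln5$, they decode each piece at the end of its step.

*Resolution signal.* By block $j+2$, all transmitters know $\mathbf T_j$. They compress it at rate $R_0$ and map the index to a common Gaussian codeword of variance $6Q$. If $G=g^2$, they all send this codeword. Otherwise user $m$ rotates each consecutive pair of its coordinates by $2\pi m/K$, so that the transmitted versions sum to zero. In both cases each receiver gets a known orthogonal transform of the codeword, multiplied by $\sqrt G$.

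Each transmitter removes both added signals from its feedback before the next step. Thus the inner copies run exactly as they would alone. The last two blocks carry no inner strategy.

*Decoding.* Receiver $m$ processes the blocks in reverse order. At block $j$, it knows $\mathbf T_j$ and $\mathbf T_{j-1}$ from blocks $j+2$ and $j+1$, so it can subtract the agreement signal. It is left with $N$ uses of a memoryless multiple-access channel with inputs $(\Theta_m,X_0)$ and output $(Y_m+X_0,T,\mathcal D)$. Here $X_0\sim\mathcal N(0,6GQ\,I_n)$ is independent of the strategy.

The constraint on $R$ alone holds because $R<\rho$. The mutual informations that constrain $nR_0$ and $n(R+R_0)$ are both at least
$$h(Y_m+X_0\mid T,\mathcal D,\Theta_m)-h(Y_m\mid T,\mathcal D,\Theta_m)\ge\tfrac n2\ln\frac{6GQ}{3}.$$
Indeed, the first entropy is at least $h(X_0)$. For the second, use the chain rule: $X_{m,i}$ is determined by the conditioning and the past of $Y_m$, and $Y_{m,i}-dX_{m,i}-T_i$ has variance at most 3. So the receiver decodes both its message and $\mathbf T_{j-2}$. In the last two blocks it only has to decode $X_0$ in unit noise, which is also possible.

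Each decoding step above was analyzed assuming that earlier steps were correct. For a fixed number of blocks there are finitely many steps, so the probability of any error tends to zero as $N\to\infty$.

*Power.* Repeat the construction $K$ times, letting each user play the role of user 1 once. By (15), the average power of each user is less than
$$2Q+\frac4K(KQ+a^{-2})+6Q\le16Q=P.$$
Let a transmitter fall silent if it would exceed its energy budget. By the law of large numbers, this has vanishing probability. Finally, fix good codebooks and public randomness, and let the number of blocks grow. ∎

### 3.2 A modulo strategy with noise shaping

We combine a linear feedback recursion of the kind used in [1, 4] with dithered modulo reduction. Ben-Yishai and Shayevitz [12] used such a combination for a single user with noisy feedback. Here a noise-shaping filter also spreads a $k$-dimensional state over $\nu\ge k$ channel uses.

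**Lemma 4.** Let $0<|\varepsilon|\le\frac14$, $\theta\in(0,1]$ and $\mu=|d|\sqrt Q$. Put
$$\chi_1=\eta+\tfrac12\ln\Big(2+\frac{(1+K^2a^2Q)^\theta}K\Big),$$
$$\chi_2=\eta+\tfrac12\ln\Big(2+\frac{(1+\mu^2)^\theta}K\Big)+\frac\theta2\ln(K-1)+0.75 .$$
For each $j\in\{1,2\}$, there is a sequence of inner strategies with $\liminf\rho\ge\theta\ln\mu-1.12$ and $\limsup\chi\le\chi_j$.

*Proof.* By continuity we may take $\theta=k/\nu$ rational. Let $\sigma^2=1+K^2a^2Q$ if $j=1$, and $\sigma^2=1+\mu^2$ if $j=2$. In both cases $1\le\sigma^2\le1+K^2a^2Q$.

*The filter.* There exist a lower triangular $\nu\times\nu$ matrix $M$ with unit diagonal, and an orthogonal matrix $[A\ A_\perp]$ in which $A$ has $k$ columns, such that
$$MM^{\mathsf T}=\sigma^{-2\theta}\big(\sigma^2AA^{\mathsf T}+A_\perp A_\perp^{\mathsf T}\big). \tag{17}$$
This is the geometric mean decomposition [13]. To see it, note that a matrix of determinant $\pm1$ maps some unit vector to a unit vector. Choose orthonormal bases beginning with these two vectors and induct on the remaining block. This makes the matrix upper triangular with unit diagonal. Apply this to $\mathrm{diag}(\sigma^{1-\theta}I_k,\sigma^{-\theta}I_{\nu-k})$ and transpose.

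*The strategy.* Let $\Delta=\sqrt{12Q}$. There are $L$ epochs of $\nu$ channel uses each, and we will let $L\to\infty$. User $m$ keeps a state $\xi_m$ in the cube $[-\Delta/2,\Delta/2)^k$. The initial state is the seed $\Theta_m$, which is uniform on the cube. Within an epoch, user $m$ sends
$$X_m=A\xi_m-\frac1{Ka}(M-I)V_m . \tag{18}$$
This is causal because $M-I$ is strictly lower triangular. The next state is
$$\xi_m^+=\mu A^{\mathsf T}\Big(X_m-\frac{V_m}{Ka}\Big)+D_m-\Delta q_m . \tag{19}$$
Here $D_m$ is a fresh public dither, uniform on the cube, and $q_m\in\mathbb Z^k$ brings the result into the cube. Because of the dithers, the states in any one epoch are independent, uniform on the cube, and independent of the channel noise. Each has covariance $QI_k$.

Let $\Sigma=\sum_m\xi_m$, and let bars denote averages over users. Summing (18) and (19) over $m$, and using $\bar V=aS+\bar Z$, gives
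$$\bar V=M^{-1}(aA\Sigma+\bar Z),\qquad a\Sigma^+=-\mu A^{\mathsf T}\bar Z+a\sum_m(D_m-\Delta q_m). \tag{20}$$
We will use the following consequence of (17). If $\zeta$ is centered, independent of $\bar Z$, and has covariance $(x/K)I_k$, then
$$\frac1\nu\mathbb E\big|M^{-1}(A\zeta+\bar Z)\big|^2=\frac{\sigma^{2\theta}}K\Big(\theta\,\frac{1+x}{\sigma^2}+1-\theta\Big). \tag{21}$$

*Power.* Take $\zeta=a\Sigma$, so that $x=K^2a^2Q$. The right side of (21) is then at most $(1+x)/K$. Since $\mathbb E|\bar V|^2=a^2\mathbb E|S|^2+\nu/K$, we get $\mathbb E|S|^2\le\nu KQ$. Next,
$$X_m-\frac SK=A\Big(\xi_m-\frac\Sigma K\Big)-\frac1{Ka}(M-I)(Z_m-\bar Z),$$
and $\|M-I\|_F^2=\operatorname{tr}(MM^{\mathsf T})-\nu\le\nu K^2a^2Q$. By symmetry,
$$\mathbb E|X_m|^2=\mathbb E|S/K|^2+\mathbb E|X_m-S/K|^2\le\frac{\nu Q}K+2\Big(1-\frac1K\Big)\nu Q<2\nu Q .$$
So (15) holds.

*Cost for $j=1$.* Now (21) gives $\frac1\nu\mathbb E|\bar V|^2=\sigma^{2\theta}/K$. The vector $V_1-\bar V=Z_1-\bar Z$ is independent of $\bar V$ and has variance at most 1 per coordinate. So (16), with $\hat V=0$, gives $\chi\le\chi_1$.

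*Cost for $j=2$.* First describe the integer vector $q_*=\sum_mq_m$ in every epoch. By (20),
$$\Delta q_*-\sum_mD_m=-\Sigma^+-\frac\mu aA^{\mathsf T}\bar Z,$$
which has variance $KQ(1+\varepsilon^2)$ per coordinate. Since $1+K(1+\varepsilon^2)\le\frac{25}8(K-1)$, (14) gives
$$H(q_*\mid D)\le k\big(\tfrac12\ln(K-1)+0.75\big).$$
Given $q_*$ and $D$, the second identity in (20) predicts $a\Sigma^+$ with error $\zeta=-\mu A^{\mathsf T}\bar Z$. Apply (21) in the next epoch with $x=\mu^2$. It shows that $\bar V$ can be predicted with mean square error $\sigma^{2\theta}/K$ per coordinate, and hence $V_1$ with error at most $1+\sigma^{2\theta}/K$.

This holds in every epoch but the first, whose contribution vanishes as $L\to\infty$. Adding the entropy of the vectors $q_*$ to the bound (16) gives $\limsup\chi\le\chi_2$.

*Rate.* Let $\Lambda=(1+\varepsilon)I-\varepsilon M$, which has determinant 1. Substituting $V_m=Y_m-dX_m$ in (18) and (19) gives
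$$\Lambda X_m=A\xi_m-\frac{(M-I)Y_m}{Ka},\qquad \xi_m^+=\mu A^{\mathsf T}\Big((1+\varepsilon)X_m-\frac{Y_m}{Ka}\Big)+D_m-\Delta q_m. \tag{22}$$
Thus, given $(Y_m,D_m,q_m)$, the map $\xi_m\mapsto\xi_m^+$ is affine, with linear part
$$\Gamma=\mu(1+\varepsilon)A^{\mathsf T}\Lambda^{-1}A .$$
Jacobi's complementary minor identity gives $\det(A^{\mathsf T}\Lambda^{-1}A)=\det(A_\perp^{\mathsf T}\Lambda A_\perp)$, where an empty determinant is 1. By (17), $\|A_\perp^{\mathsf T}M\|\le1$. So all singular values of $A_\perp^{\mathsf T}\Lambda A_\perp$ are at least $1-2|\varepsilon|\ge\frac12$, and
$$\ln|\det\Gamma|\ge k\ln\big(\mu(1+\varepsilon)\big)-(\nu-k)\ln2 .$$
The final state lies in the cube. Hence, given $Y_m$, $D_m$ and $q_m$ from all epochs, the seed lies in a known set of volume $\Delta^k|\det\Gamma|^{-L}$. These data therefore carry at least $L\ln|\det\Gamma|$ nats about the seed.

The receiver does not know $q_m$, so we subtract its conditional entropy. In the second identity of (22), write $X_m=(Y_m-T)/d-(V_m-T)/d$. Then $\Delta q_m$ can be estimated from $(Y_m,T,\mathcal D)$ with error
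$$\frac{\mu(1+\varepsilon)}dA^{\mathsf T}(V_m-T)+\xi_m^+ .$$
The two terms are independent and centered, with total variance at most $(3(1+\varepsilon)^2+1)Q$ per coordinate. By (14), in each epoch
$$H(q_m\mid Y_m,T,\mathcal D)\le k\big[\eta+\tfrac12\ln(3(1+\varepsilon)^2+2)\big].$$
Since $1+\varepsilon\ge\frac34$, we conclude that
$$\rho\ge\theta\ln\mu-\theta\Big[\eta+\tfrac12\ln\Big(3+\frac{32}{9}\Big)\Big]-(1-\theta)\ln2\ge\theta\ln\mu-1.12 .$$
This completes the proof. ∎

## 4. Proof that $C\ge\Phi-4$

### 4.1 Rates up to $c$

Let $\Psi=\min\{\Phi,c\}$. We first prove
$$C\ge\Psi-2.9. \tag{23}$$
This settles regimes (I) and (II), where $\Psi=\Phi$. We may assume $c>2.9$, which implies
$$d^2Q\ge e^{2c}/17. \tag{24}$$

*Case 1: $Ka^2Q<1$.* Use Gaussian inputs of power $Q$ and treat interference as noise. This gives $C\ge\frac12\ln(1+Q/2)$. Since
$$1+d^2P\le1+2P+2a^2P\le17+32Q\le64(1+Q/2),$$
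we have $C\ge c-\ln8$, and (23) holds.

In the remaining cases $Ka^2Q\ge1$. Then Lemma 3 applies, and
$$e^{2b}\le17K^3a^2Q. \tag{25}$$

*Case 2: $|\varepsilon|>\frac14$.* Use the inner strategy of length 1 with $X_m=\Theta_m\sim\mathcal N(0,p)$, where
$$p=\min\Big\{Q,\ \sqrt{2GQ/(Ka^2d^2)}\Big\}.$$
Since $G\ge d^2$, we have $Ka^2p\ge1$. So (16) gives $\chi\le\eta+\frac12\ln(3Ka^2p)$. Moreover, $Y_m-T$ is $dX_m$ plus independent noise of variance at most 3, so $\rho\ge\frac12\ln(d^2p/3)$. By Lemma 3,
$$C\ge\tfrac12\ln(d^2p/3)-\eta\ge\tfrac12\ln(d^2p)-0.73 .$$
If $p=Q$, then (24) gives (23). Otherwise $(d^2p)^2=2Gd^2Q/(Ka^2)$, and there are two possibilities.

* In regime (I), $G\ge d^2$ and (24) give $(d^2p)^2\ge e^{4\Psi}/17$.
* In regimes (II) and (III), $\Psi\le b/2$. Also $G\ge K^2a^2/4$, because $Ka=g-d$, and $d^2\ge K^2a^2/16$. By (25), $(d^2p)^2\ge e^{4\Psi}/544$.

Since $\frac14\ln544+0.73<2.9$, (23) follows.

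*Case 3: $|\varepsilon|\le\frac14$.* Take $\theta=\Psi/c\in(0,1]$. The definition of $\Phi$ gives $\theta(c+\ell)\le b-\Psi$.

If $e^{2\ell}=\varepsilon^{-2}$, use the cost $\chi_1$ of Lemma 4 and the bound $1+K^2a^2Q\le e^{2(c+\ell)}$. Otherwise $e^{2\ell}=K-1$, and we use $\chi_2$ and $1+\mu^2\le e^{2c}$. Either way,
$$\limsup\chi\le\tfrac12\ln\Big(2e^{2\ell}+\frac{e^{2(b-\Psi)}}K\Big)+\eta+0.75 .$$

Put $w=K^2a^2Q$. By (24), $e^{2\ell}\le\varepsilon^{-2}=w/(d^2Q)\le17we^{-2\Psi}$. By (25), $e^{2b}/K\le17w$. Finally $2GQ\ge2(1+\varepsilon)^2w\ge w$. Therefore
$$\tfrac12\ln(2GQ)-\limsup\chi\ge\Psi-\tfrac12\ln51-\eta-0.75>\Psi-2.9 .$$
By (24), also $\liminf\rho\ge\Psi-\frac12\ln17-1.12>\Psi-2.9$. Lemma 3 gives (23).

### 4.2 The remaining term in regime (III)

Let $c_a=\frac12\ln(1+a^2P)$. Then $b\le c_a+\frac32\ln K$, so
$$\Phi\le c+\frac{c_a-2c+\frac32\ln K}K\le c+\frac{c_a-2c}K+0.55. \tag{26}$$

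Suppose first that $d^2P<1$. Then $c<0.35$ and $1+a^2P\le3+2P\le3(1+KP)$. Time division gives $C\ge\frac1{2K}\ln(1+KP)\ge c_a/K-0.28\ge\Phi-4$.

Now let $d^2P\ge1$. Put $n_1=2\lfloor|d|\sqrt P\rfloor+1$ and $\lambda=|a/d|$. Then
$$e^c\le n_1\le3e^c,\qquad c_a\le c+\ln\max\{1,\lambda\}.$$
If $\lambda<n_1$, then $c_a\le2c+\ln3$. By (26), $\Phi-c\le(\ln3+\frac32\ln K)/K<1.1$, so (23) suffices.

If $\lambda\ge n_1$, we use scalar lattice alignment without feedback. Let $n_0$ be the largest odd integer not exceeding $\lambda/n_1$, so that $\lambda/3\le n_0n_1\le\lambda$. Let $J_1,\dots,J_K$ be uniform on $n_1$ consecutive integers centered at 0, and let $J_0$ be uniform on $n_0$ such integers, all independent.

User $m$ sends $J_m/d$, and user 1 adds $n_1J_0/a$. Each power is at most $\frac23P+\frac1{12}P<P$. The outputs are
$$Y_m=\Big(J_m+n_1J_0+\frac ad\sum_{j=1}^KJ_j\Big)+\Big(Z_m+\mathbf 1_{\{m=1\}}\frac da\,n_1J_0\Big).$$
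Since $n_0n_1\le\lambda$, the possible values of the first bracket are at least 1 apart, and each determines $(J_m,J_0)$. The second bracket has second moment at most $13/12$. By (14), $H(J_m,J_0\mid Y_m)<1.5$.

Single-user random coding, with the role of user 1 shared equally, now gives
$$KC\ge(K-1)\ln n_1+\ln(n_0n_1)-1.5K\ge(K-2)c+c_a-\ln3-1.5K .$$
By (26), $C\ge\Phi-4$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

By (2) and (3),
$$KC\le(K-1)c+\tfrac12\ln\big(4K(1+GP)\big).$$
For fixed $a$ we have $G=O(K^2)$, so $\limsup_{K\to\infty}C\le c$.

For the lower bound, fix $0<P'<P$. Let $[\cdot]$ denote reduction modulo $K^{1/8}$ into the interval of that length centered at 0. Let the $D_i$ be public, independent and uniform on this interval, and let the $\Theta_{m,i}$ be independent $\mathcal N(0,P')$ variables. User $m$ sends $X_{m,1}=\Theta_{m,1}$ and
$$X_{m,i+1}=\Theta_{m,i+1}+K^{-1/4}\,[V_{m,i}+D_i].$$
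The second term is at most $K^{-1/8}$ in absolute value, so the power is below $P$ for large $K$. Below, $o_{\mathbb P}(1)$ denotes a term that tends to zero in probability as $K\to\infty$, uniformly in $i$.

The variable $E_i=[aS_i+D_i]$ is uniform on the interval. With probability tending to 1,
$$\max_j|Z_{j,i}|\le\ln K\quad\text{and}\quad|E_i|<\tfrac12K^{1/8}-\ln K .$$
On this event, $[V_{j,i}+D_i]=E_i+Z_{j,i}$ for every $j$. Hence
$$S_{i+1}=K^{3/4}(E_i+\bar Z_i)+\sum_j\Theta_{j,i+1}.$$
The last sum has standard deviation $\sqrt{KP'}$, so $Y_{m,i+1}/(aK^{3/4})=E_i+o_{\mathbb P}(1)$. Receiver $m$ can therefore compute
$$\tilde Y_{m,i}=\Big[Y_{m,i}+D_i-\frac{Y_{m,i+1}}{aK^{3/4}}\Big]=d\,\Theta_{m,i}+Z_{m,i}+o_{\mathbb P}(1).$$
Mutual information is lower semicontinuous under weak convergence. Thus
$$\liminf_{K\to\infty}\ \inf_iI(\Theta_{m,i};\tilde Y_{m,i})\ge\tfrac12\ln(1+d^2P').$$

Run the strategy for $n+1$ steps. Since the $\Theta_{m,i}$ are independent of each other and of $D$,
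$$I(\Theta_m;Y_m\mid D)\ge\sum_{i=1}^nI(\Theta_{m,i};\tilde Y_{m,i}).$$
Single-user random coding over independent runs achieves this mutual information divided by $n+1$, for all users simultaneously. Letting $K\to\infty$, then $n\to\infty$ and $P'\uparrow P$, gives $\liminf_{K\to\infty}C\ge c$. ∎
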